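\documentclass{PoS}
\usepackage{amsmath,amssymb}

\title{A sharp $K$--$B$ mixing inequality from $U(2)^3$ in Supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\ShortTitle{A $K$--$B$ mixing inequality from $U(2)^3$}

\abstract{%
In supersymmetry with a minimally broken $U(2)^3$ symmetry, gluino exchange ties $K$ mixing to $B_d$ and $B_s$ mixing if the first two squark generations decouple. This correlation is extended to a sharp inequality for the sum of all one-loop boxes. It allows for arbitrary stop, chargino and neutralino mixing, arbitrary phases, and heavy squarks of finite and unequal mass. Under an explicit condition on the gluino and squark masses, $\epsilon_K$ is proved to be enhanced, and a new phase in $B$ mixing sets an upper bound on the lightest coloured sparticle mass.
}

\begin{document}

\section{Setup}

\noindent
Heavy squarks of the first two generations fit naturally with the flavour group $U(2)_Q\times U(2)_U\times U(2)_D$, broken by $\Delta Y_u=(2,\bar2,1)$, $\Delta Y_d=(2,1,\bar2)$ and $V=(2,1,1)$ \cite{Barbieri:2011ci,Straub}. The symmetry makes new effects universal in $B_d$ and $B_s$ mixing, but by itself does not relate them to $K$ mixing \cite{BG}. The relation found in \cite{Barbieri:2011ci,Straub}, and the positive shift of $\epsilon_K$ that comes with it, were obtained from the gluino box alone, with the heavy squarks decoupled.

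The LHC limits on the gluino have undermined that approximation. The most complete later analysis known to us \cite{BBSS} includes electroweak boxes and the splitting of the heavy squarks. The latter enters $K$ mixing as an additional free parameter. The full amplitudes were explored there by a scan, with real flavour-blind parameters and $O(1)$ coefficients between $1/3$ and $3$. The enhancement of $\epsilon_K$ is taken as a general property of the framework in \cite{BG}, on the basis of the positivity argument of \cite{BB}. That argument was made for constrained Minimal Flavour Violation (MFV) and leaves Majorana fermions open; for the MFV MSSM they were studied numerically in \cite{ABG}. Here both the sign and the correlation are established analytically for the full set of boxes.

We work at one loop with conserved $R$ parity. The Yukawa couplings of all quarks except the top are neglected in the loops, as is appropriate for moderate $\tan\beta$. The only $\Delta F=2$ operator is then $(\bar d_{Li}\gamma_\mu d_{Lj})^2$. No expansion is made in $V$ or in the Higgs vacuum expectation value $v$.

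Choose a basis $e_{1,2,3}$ of left-handed flavour space with $e_3=b_L$ and with $e_1$ the direction in the $U(2)_Q$ doublet orthogonal to $V$. A $U(1)$ acting on $e_1$ is unbroken, so $e_1$ does not mix. The states $d_L$ and $s_L$ are orthonormal combinations of $e_1$ and $e_2$. The top quark points along $\tau=(0,\kappa,c)$, where $c=|V_{tb}|$ and $\kappa^2=1-c^2$. The most general relevant spectrum is the following.
\begin{itemize}
\item The left-handed down squarks have mass $m_1$ along $e_1$ and masses $m_2\ge m_3$ in the $(e_2,e_3)$ plane. The lighter of these two, the sbottom, has unit eigenvector $(n_2,n_3)$.
\item The left-handed up squark along $e_1$ has mass $m_1'$. Those along $e_{2,3}$ mix with $\tilde t_R$ through an arbitrary positive $3\times3$ matrix $\mathcal M_u^2$. Its smallest eigenvalue is $m_{\tilde t}^2$, and the largest eigenvalue of its left-left block is $m_2'^2$.
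\item The gluino mass $m_{\tilde g}$ has an arbitrary phase, and the chargino and neutralino mass matrices are arbitrary. Additional singlinos are allowed.
\end{itemize}
We define $\tilde m=\min(m_{\tilde g},m_3,m_{\tilde t})$ and $m_h=\min(m_1,m_2,m_1',m_2')$. The splitting of the heavy squarks is of second order in $V$, and we write it as
\begin{equation}
\max\left(|m_1^2-m_2^2|,\,|m_1'^2-m_2'^2|\right)=\delta\,\kappa^2m_h^2 .
\end{equation}
The number $\delta$ is the analogue of $|\delta_{12}|$ in \cite{BBSS}.

\section{Consequences for meson mixing}

\noindent
The new contributions are described by a real number $h_K$ and a complex number $h_B$,
\begin{align}
\epsilon_K&=\epsilon_K^\text{SM(tt)}(1+h_K)+\epsilon_K^\text{SM(tc+cc)}, &
\Delta M_{d,s}&=\Delta M_{d,s}^\text{SM}\,|1+h_B| ,\\
S_{\psi K_S}&=\sin\left(2\beta+\arg(1+h_B)\right), &
S_{\psi\phi}&=\sin\left(2|\beta_s|-\arg(1+h_B)\right).
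\end{align}
The result of \cite{Barbieri:2011ci,Straub} is $h_K=x^2F_0$ and $h_B=xF_0e^{2i\gamma_L}$, so that $|h_B|^2=F_0h_K$. We will show that the complete amplitudes obey
\begin{equation}
h_K\ge F_H\ge0,\qquad
|h_B-F_H|\le\sqrt F\left(\sqrt{h_K-F_H}+\varepsilon\right).
\label{eq:main}
\end{equation}
Here $F_H$ is the charged Higgs contribution, $F$ is a flavour-conserving box amplitude, and $\varepsilon$ vanishes with the splitting. Whatever the mixing angles and phases,
\begin{equation}
F\le\left(\frac{180\text{ GeV}}{\tilde m}\right)^2,\qquad
\varepsilon\le\delta\,\frac{140\text{ GeV}}{m_h}.
\label{eq:sizes}
\end{equation}
Equation (\ref{eq:main}) needs one hypothesis on the spectrum, given in (\ref{eq:pos}). We prove that it holds, for every chargino and neutralino spectrum, in each of the ranges
\begin{equation}
\begin{aligned}
&\text{(a)}\quad m_3\ge m_{\tilde g}/2, && m_{1,2}\ge7\,m_{\tilde g};\\
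&\text{(b)}\quad m_3\ge m_{\tilde g}, && m_{1,2}\ge3\,m_{\tilde g};\\
&\text{(c)}\quad m_3\ge m_{\tilde g}/3, && m_{1,2}/m_{\tilde g}\text{ sufficiently large}.
\end{aligned}
\label{eq:ranges}
\end{equation}
Numerical constants refer to the TeV-scale couplings $g_s^2=1.08$, $g^2=0.41$, $g'^2=0.13$ and $y_t^2=0.75$ (for $\tan\beta\approx5$; $y_t$ decreases with $\tan\beta$), and to the SM box function $S_0=2.3$. They come from closed expressions; no scan or fit is involved.

\paragraph{Box amplitudes}
The charged Higgs boxes add the same real number $F_H$ to $h_K$ and $h_B$ \cite{BBSS}, and $F_H\ge0$ \cite{BB}. For the sparticles we use the standard direct and crossed boxes \cite{ABG,Arnan}. As in \cite{BB}, we leave the integral over the squared Euclidean loop momentum $t$ undone. The coefficient of $(\bar d_{Li}\gamma_\mu d_{Lj})^2$ in the Hamiltonian is
\begin{equation}
C_{ij}=\frac1{128\pi^2}\int_0^\infty\!dt\,\Big\{w(t)\,(X^0_{ij})^2+t^2\,\mathrm{Tr}\big[PX^\pm_{ij}PX^\pm_{ij}\big]\Big\},
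\label{eq:C}
\end{equation}
to be compared with $g^4S_0(\tau_i\tau_j^*)^2/(128\pi^2m_W^2)$ in the SM.

In the first term, $X^0=(t+\mathcal M_d^2)^{-1}$ is the propagator of the left-handed down squarks. In the second, $P=(t+\mathcal M_\chi^\dagger\mathcal M_\chi)^{-1}$ and
\begin{equation}
X^\pm_{ij}=\Gamma_i^\dagger\,(t+\mathcal M_u^2)^{-1}\,\Gamma_j
\end{equation}
are $2\times2$ matrices in wino--higgsino space. The vertex $\Gamma_j$ maps the wino to $g\,\tilde u_{Lj}$ and the higgsino to $-y_t\tau_j^*\,\tilde t_R$. For the $e_1$ direction, $X^\pm_{11}=g^2\Pi_w/(t+m_1'^2)$, with $\Pi_w$ the projector on the wino.

The operator has a single colour structure, so $w$ can be found by taking all four quarks red. A red quark couples to the red squark through the colour-diagonal gluinos, with total squared coupling $a=2g_s^2/3$, and through the neutralinos. It couples to each of the other two squark colours through a Dirac pair of gluinos, with squared coupling $g_s^2$ and no crossed box. Hence
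\begin{equation}
w(t)=t^2\bigg(\sum_k\frac{|L_k|^2}{t+M_k^2}\bigg)^2+\frac{2g_s^4\,t^2}{(t+m_{\tilde g}^2)^2}
-2t\,\bigg|\sum_k\frac{L_k^2M_k}{t+M_k^2}\bigg|^2 .
\label{eq:w}
\end{equation}
The sums run over the gluino, with $|L|^2=a$, and over the neutralinos. All $M_k$ are non-negative, the phases being carried by the couplings $L_k$. By unitarity of the neutralino mixing matrix,
\begin{equation}
\sum_\text{neutralinos}|L_k|^2=\frac{g^2}2+\frac{g'^2}{18}\equiv ra,\qquad r\approx0.295 .
\end{equation}
Keeping only the gluino and sending $m_{1,2}\to\infty$ reproduces $F_0$ as given in eqs.~(9) and (10) of \cite{Barbieri:2011ci}.

For pairs $f=(f^0,f^\pm)$, consisting of a function and a matrix function of $t$, define the bilinear form
\begin{equation}
\langle f,f'\rangle=N\int_0^\infty\!dt\,\Big\{w\,f^0f'^0+t^2\,\mathrm{Tr}\big[Pf^\pm Pf'^\pm\big]\Big\},
\qquad N=\frac{m_W^2}{g^4S_0}=\frac{(53\text{ GeV})^2}{g^4}.
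\end{equation}
Since $e_1$ does not mix, $X_{ds}=d_2^*s_2\,(X_{22}-X_{11})$ and $X_{qb}=q_2^*X_{23}$ for $q=d,s$, where $d_2$ and $s_2$ are the components along $e_2$. The same factors appear in the SM amplitudes. Therefore
\begin{equation}
h_K-F_H=\frac{\langle X_{22}-X_{11},X_{22}-X_{11}\rangle}{\kappa^4},\qquad
h_B-F_H=\frac{\langle X_{23},X_{23}\rangle}{\kappa^2c^2}.
\label{eq:h}
\end{equation}
The kaon amplitude is thus built from flavour-diagonal, Hermitian entries of $X$.

\paragraph{Proof of the inequality}
Let $R_i=1/(t+m_i^2)$ and $R_i'=1/(t+m_i'^2)$. The hypothesis is
\begin{equation}
\int_0^\infty\!dt\;w(t)\,\big[(\alpha_0+\alpha_1t)R_1R_2R_3\big]^2\ge0
\qquad\text{for all real }\alpha_0,\alpha_1 .
\label{eq:pos}
\end{equation}
The functions $(\alpha_0+\alpha_1t)R_1R_2R_3$ include $R_3-R_2$ and $R_2-R_1$. For Hermitian $f^\pm$, the chargino term of $\langle f,f\rangle$ is the trace of the square of the Hermitian matrix $P^{1/2}f^\pm P^{1/2}$. So on pairs with $f^0$ of the above form and $f^\pm$ Hermitian, $\|f\|=\langle f,f\rangle^{1/2}$ is a seminorm. By (\ref{eq:h}) this already gives $h_K\ge F_H$, for any $\delta$.

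For $i,j\in\{2,3\}$, decompose $X_{ij}-\delta_{ij}X_{11}=Y_{ij}+\delta_{ij}D$ with
\begin{align}
Y^0_{ij}&=n_in_j^*\,(R_3-R_2), & D^0&=R_2-R_1,\\
Y^\pm_{ij}&=\Gamma_i^\dagger\big[(t+\mathcal M_u^2)^{-1}-R_2'\,\Pi_L\big]\Gamma_j, & D^\pm&=g^2(R_2'-R_1')\,\Pi_w .
\end{align}
Here $\Pi_L$ projects on the left-handed squarks, and we used $\Gamma_i^\dagger\Pi_L\Gamma_j=g^2\delta_{ij}\Pi_w$.

The matrix in square brackets is positive semidefinite for any left-right mixing. To see this, put $A=t+\mathcal M_u^2$. The matrices $A^{1/2}\Pi_LA^{1/2}$ and $\Pi_LA\Pi_L$ have the same eigenvalues, the largest being $t+m_2'^2$. Hence $\Pi_L\le(t+m_2'^2)A^{-1}$.

It follows that at each $t$ we can write $Z_{ij}\equiv P^{1/2}Y^\pm_{ij}P^{1/2}=W_i^\dagger W_j$ for some matrices $W_{2,3}$. Two applications of the Cauchy--Schwarz inequality give
\begin{equation}
|\mathrm{Tr}\,Z_{23}^2|\le\mathrm{Tr}\,Z_{23}Z_{23}^\dagger
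=\mathrm{Tr}\big[(W_2W_2^\dagger)(W_3W_3^\dagger)\big]
\le\big(\mathrm{Tr}\,Z_{22}^2\;\mathrm{Tr}\,Z_{33}^2\big)^{1/2}.
\label{eq:CS}
\end{equation}
The neutral parts of $|\langle Y_{23},Y_{23}\rangle|$, $\|Y_{22}\|^2$ and $\|Y_{33}\|^2$ are $|n_2n_3|^2$, $|n_2|^4$ and $|n_3|^4$ times the same number $N\int w\,(R_3-R_2)^2dt$, which is non-negative by (\ref{eq:pos}). They therefore satisfy the analogue of (\ref{eq:CS}) with equality.

We now integrate (\ref{eq:CS}) with weight $Nt^2$, add the neutral part and use Cauchy--Schwarz once more. Together with the triangle inequality this yields
\begin{equation}
|\langle Y_{23},Y_{23}\rangle|\le\|Y_{33}\|\,\|Y_{22}\|\le\|Y_{33}\|\,\big(\|Y_{22}+D\|+\|D\|\big).
\end{equation}
Dividing by $\kappa^2c^2$ and using (\ref{eq:h}) proves (\ref{eq:main}), with
\begin{equation}
F=\|Y_{33}\|^2/c^4,\qquad\varepsilon=\|D\|/\kappa^2 .
\end{equation}
The idea of bounding flavour-violating coefficients by flavour-conserving ones is familiar from dispersive positivity at dimension eight, although such a bound does not hold in general at dimension six \cite{RR}. Here it follows from the structure of the boxes, and the flavour symmetry turns one of the two flavour-conserving factors into $\epsilon_K$.

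\paragraph{The Majorana boxes}
Some hypothesis like (\ref{eq:pos}) is unavoidable, because the last term of (\ref{eq:w}) is negative. Indeed $F_0$ itself is negative at $m_{\tilde g}=10\,m_3$; the cancellation responsible was noted in \cite{BBSS}. We now prove (\ref{eq:pos}) in the ranges (\ref{eq:ranges}), using only $r\le1/3$.

Set $m_{\tilde g}=1$ and $u=t/(t+1)$. Define the neutralino sums
\begin{equation}
p=\frac1a\sum_k\frac{|L_k|^2\,t}{t+M_k^2},\qquad
q=\frac1a\sum_k\frac{|L_k|^2M_k\sqrt t}{t+M_k^2}.
\end{equation}
They obey $0\le p\le r$ and, by Cauchy--Schwarz, $q^2\le p(r-p)$. With $2(y+q)^2\le3y^2+6q^2$, eq.~(\ref{eq:w}) gives
\begin{align}
\frac w{a^2}&\ge(u+p)^2+\tfrac92u^2-2\big(\sqrt{u(1-u)}+q\big)^2\nonumber\\
&\ge\tfrac{11}2u^2-3u(1-u)+7p^2-2(1-u)p\nonumber\\
&\ge\tfrac{11}2u^2-3u(1-u)-\tfrac17(1-u)^2
=\frac{77t^2-42t-2}{14(t+1)^2}\equiv\omega(t).
\end{align}
All dependence on the neutralinos has dropped out. The function $\omega$ changes sign exactly once for $t>0$, from negative to positive, at a point $t_0$.

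Suppose that $m_3^2\ge b$ and $m_{1,2}^2\ge H$. Then
\begin{equation}
(R_1R_2R_3)^2=\frac{\varphi(t)}{(t+H)^4(t+b)^2}
\end{equation}
with $\varphi$ positive and non-decreasing. Thus $\omega(t)\varphi(t)\ge\omega(t)\varphi(t_0)$ for all $t$, and it suffices to check positivity with weight $\omega$ at $m_3^2=b$, $m_{1,2}^2=H$. There the integral is strictly positive for all $(\alpha_0,\alpha_1)\neq0$ if $\mu_0>0$ and $\mu_0\mu_2>\mu_1^2$, where
\begin{equation}
\mu_k=\int_0^\infty\!\frac{\omega(t)\,dt}{(1+t/H)^4(t+b)^k}
=\tfrac{11}2U_{0k}-14\,U_{1k}+\tfrac{117}{14}U_{2k},
\end{equation}
and $U_{jk}=\int_0^\infty dt\,(1+t/H)^{-4}(t+1)^{-j}(t+b)^{-k}$.

For $b\ne1$, the identity $(1-b)U_{jk}=U_{j-1,k}-U_{j,k-1}$ reduces these integrals to $E_j(y)=\int_0^\infty dt\,(1+t/H)^{-4}(t+y)^{-j}$ at $y=1$ and $y=b$. For $b=1$, $U_{jk}=E_{j+k}(1)$. With $\zeta=1-y/H$,
\begin{equation}
E_0=\frac H3,\qquad
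E_1=-\frac{\ln(1-\zeta)+\zeta+\zeta^2/2+\zeta^3/3}{\zeta^4},\qquad
j\zeta E_{j+1}=\frac1{y^j}-\frac{j+3}H\,E_j .
\end{equation}
The three ranges are then checked as follows.
\begin{itemize}
\item[(a)] For $b=1/4$ and $H=49$, one has $E_{1,2}(1)=2.30128,\ 0.82906$ and $E_{1,2}(1/4)=3.53157,\ 3.73074$. This gives $(\mu_0,\mu_1,\mu_2)=(64.54,\ 5.499,\ 0.502)$, so $\mu_0\mu_2=32.4$ exceeds $\mu_1^2=30.2$.
\item[(b)] For $b=1$ and $H=9$, one has $E_{1,2,3,4}(1)=1.08789,\ 0.58106,\ 0.38092,\ 0.27977$. This gives $(\mu_0,\mu_1,\mu_2)=(6.126,\ 1.032,\ 0.201)$, so $\mu_0\mu_2=1.23$ exceeds $\mu_1^2=1.07$.
\item[(c)] For $b=1/9$ and $H\to\infty$, one has $U_{02}\to9$, $U_{20}\to1$ and $U_{11}\to\frac98\ln9$. This gives $\mu_2\to0.162$, while $\mu_0\sim11H/6$ and $\mu_1=O(\ln H)$. The condition therefore holds for all sufficiently large $H$.
\end{itemize}
This completes the proof of (\ref{eq:main}) in the ranges (\ref{eq:ranges}).

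\paragraph{Size of $F$ and $\varepsilon$}
Dropping the negative term in (\ref{eq:w}) gives $w\le a^2(\frac{11}2u^2+2ru+r^2)$, where $u=t/(t+m_{\tilde g}^2)$. Moreover,
\begin{equation}
0\le Y^0_{33}\le R_3,\qquad
0\le Y^\pm_{33}\le\frac{\mathrm{diag}(g^2,y_t^2)}{t+m_{\tilde t}^2},\qquad
P\le\frac1t .
\end{equation}
Since $0\le A\le B$ implies $\mathrm{Tr}A^2\le\mathrm{Tr}B^2$, we obtain
\begin{equation}
c^4F\le Na^2\!\int_0^\infty\!dt\,\frac{\frac{11}2u^2+2ru+r^2}{(t+m_3^2)^2}+\frac{N(g^4+y_t^4)}{m_{\tilde t}^2}
\le\frac N{\tilde m^2}\Big[a^2\big(\tfrac{11}6+r+r^2\big)+g^4+y_t^4\Big].
\label{eq:F}
\end{equation}
The last step uses that the middle expression decreases with each mass. Similarly, $|R_2-R_1|$ and $|R_2'-R_1'|$ are at most $\delta\kappa^2m_h^2/(t+m_h^2)^2$, so that
\begin{equation}
\varepsilon^2\le\frac{N\delta^2}{3m_h^2}\Big[a^2\big(\tfrac{11}2+2r+r^2\big)+g^4\Big].
\end{equation}
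The two square brackets equal $11.2\,g^4$ and $20.1\,g^4$, which gives (\ref{eq:sizes}).

\paragraph{Sharpness and extensions}
The constant $F$ in (\ref{eq:main}) is optimal. Let the soft terms be aligned with the top direction, with the other two left-handed generations degenerate and heavier. Then $D=0$ and $Y_{ij}\propto\tau_i\tau_j^*$, so $h_K-F_H=h_B-F_H=F$. Equality is thus reached for any third-generation masses, mixings and flavour-blind phases. The relation $|h_B|^2=F_0h_K$ is a second case of equality.

At leading order in $v$, the splitting can be eliminated altogether. The matrices $P$ and $X^\pm$ are then diagonal. The higgsino entry is aligned with the top, and combines with $F_H$ into a universal term $F_Y\ge0$. The wino entry adds $g^4t^2/(t+|M_2|^2)^2$ to $w$. With this enlarged weight, let $F_g=|n_3|^4\|R_3-R_2\|^2/c^4$, and let $\rho$ be the cosine of the angle between $R_2R_3$ and $R_1R_2$. For $m_3<m_1$, the strict positivity proved above gives $\rho^2<1$ throughout (\ref{eq:ranges}). Now
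\begin{equation}
\kappa^4(h_K-F_Y)=\big\|\,|n_2|^2(R_3-R_2)+(m_1^2-m_2^2)R_1R_2\big\|^2\ge(1-\rho^2)\,|n_2|^4\,\|R_3-R_2\|^2 ,
\end{equation}
while $\kappa^2c^2|h_B-F_Y|=|n_2n_3|^2\|R_3-R_2\|^2$. Therefore
\begin{equation}
|h_B-F_Y|^2\le\frac{F_g}{1-\rho^2}\,(h_K-F_Y).
\label{eq:parab}
\end{equation}
To leading order in $\kappa$, varying $n_2$ and $m_1^2-m_2^2$ fills this solid paraboloid. It is then the exact allowed region for the given spectrum. In particular, the additional parameter of \cite{BBSS} cannot hide an effect in $B$ mixing from $\epsilon_K$, however it is tuned.

The argument also applies outside supersymmetry. Consider any number of Dirac fermions and complex scalars, in any gauge representations, that are $U(2)_Q$ singlets and have Yukawa couplings to the quark doublets. Assume that a conserved charge forbids crossed boxes. Treating gauge indices as species labels, their boxes take the form of the second term in (\ref{eq:C}), with $X_{11}=0$ and $X$ positive semidefinite. Equation (\ref{eq:CS}) then gives $h_K\ge0$ and $|h_B|^2\le Fh_K$ for these boxes, with no condition on the masses.

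\paragraph{Implications}
Because $F_H\ge0$, both $|\mathrm{Im}\,h_B|$ and $-\mathrm{Re}\,h_B$ are at most $\sqrt F(\sqrt{h_K}+\varepsilon)$. A new mixing phase therefore implies
\begin{equation}
\tilde m\le180\text{ GeV}\times\frac{\sqrt{h_K}+\varepsilon}{|\mathrm{Im}\,h_B|},
\label{eq:mass}
\end{equation}
and a suppression of $\Delta M_{d,s}$ implies the same bound with $|\mathrm{Im}\,h_B|$ replaced by $1-|1+h_B|$. Unlike the mass ranges inferred in \cite{Barbieri:2011ci,Straub}, this relies neither on gluino dominance nor on a prior for the mixing angles.

Conversely, take $m_3,m_{\tilde t}\ge1.2$~TeV and $m_{\tilde g}\ge2.4$~TeV, close to the simplified-model limits for a light neutralino \cite{ATLAS}. The integral in (\ref{eq:F}) is then at most $1.05/(1.2\text{ TeV})^2$, and $\sqrt F\le0.122$. In range (a), $m_h$ is above about 17~TeV, so $\delta\le3$ gives $\varepsilon\le0.025$ and
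\begin{equation}
|\mathrm{Im}\,h_B|\le0.122\,\big(\sqrt{h_K}+0.025\big).
\end{equation}
A value $|\mathrm{Im}\,h_B|=0.03$ requires $h_K>0.04$. The central prediction $S_{\psi\phi}=0.12$ of \cite{Barbieri:2011ci} corresponds to $|\mathrm{Im}\,h_B|\approx0.08$ for SM-like mass differences, and requires $h_K>0.39$.

\section{Conclusion and outlook}

\noindent
The $K$--$B$ correlation of supersymmetric $U(2)^3$ survives the inclusion of all one-loop boxes, in the form of the sharp inequality (\ref{eq:main}). In the mass ranges (\ref{eq:ranges}), the top-top part of $\epsilon_K$ can only be enhanced, and the size of this enhancement limits any new phase in $B$ mixing. A measurement of both would bound the lightest coloured sparticle mass through (\ref{eq:mass}).

The ranges (\ref{eq:ranges}) are sufficient, not necessary; other spectra can be tested directly with (\ref{eq:pos}). Higher-loop corrections and effects of the down-type Yukawa couplings are not covered. These include Higgs exchange at large $\tan\beta$, and a left-right operator proportional to $m_s/m_b$ that can matter in $B_s$ mixing \cite{BBSS}. The $B_d$ system, where $m_d$ replaces $m_s$, thus offers the cleanest test. A natural next step is to impose (\ref{eq:main}) in a global CKM fit.

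\end{document}
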